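\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\hil}{\mathcal H}
\newcommand{\real}{\mathbb R}
\newcommand{\ball}{\mathbb B}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\pr}{\mathrm{pr}}

\title{Asymptotic velocities of infraparticles and inclusive collision cross-sections in relativistic quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-perturbative construction of inclusive cross-sections requires the convergence of particle detectors, which has not been available for relativistic theories with long-range forces. We prove that time-averaged detectors of energy, momentum and charge converge strongly on every state of bounded energy. The limits describe finitely many massive particles or infraparticles with sharp velocities, and they provide the orthogonal projections needed for inclusive cross-sections. We assume a stress-energy tensor which satisfies a quantum dominant energy condition and whose trace is small where the local energy-momentum is small or nearly lightlike. No mass gap, mass shell or information on superselection sectors is used.
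\end{abstract}

\section{Introduction}

A collision of charged particles releases infinitely many soft photons, so that final states with a definite photon number have probability zero \cite{BN37}. Perturbation theory copes with this infrared problem by asking only what an experiment can decide. One prescribes the momenta of the massive particles, or the energy deposited in calorimeters, and sums over the unresolved radiation \cite{YFS61,SW77}. The outcome is an inclusive cross-section.

Beyond perturbation theory the difficulty takes a spectral form. Gauss' law prevents charged states from being eigenvectors of the mass operator \cite{Bu86}. The electron is an \emph{infraparticle}, and Haag--Ruelle theory does not apply to it. Buchholz, Porrmann and Stein \cite{Bu90,BPS91} proposed to extract inclusive cross-sections directly from the detectors of Araki and Haag \cite{AH67},
\begin{equation}\label{AH}
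C_t(B,\chi)=\int d^3x\,\chi(x/t)\,(B^*B)(t,x).
\end{equation}
Here $B$ is an almost local observable which lowers the energy, and $\chi$ selects velocities. On states of bounded energy these operators are bounded uniformly in $t$ \cite{Bu90}, so they have weak limit points. But nothing in the general axioms is known to prevent the velocity of a particle from drifting forever. Dybalski \cite{Dy12} singled out the convergence of detectors as the main obstacle to infraparticle scattering theory and transferred the scheme to the massless Nelson model. With an infrared cut-off he obtained orthogonal projections describing inclusive measurements. Without it, the missing ingredient was the asymptotic velocity of the electron.

The convergence results obtained since then for relativistic theories require an isolated mass shell. Dybalski and G\'erard \cite{DG14a,DG14b} treat products of at least two detectors with disjoint velocity supports. Kruse \cite{Kr24} treats a single detector, essentially below the three-particle threshold. Massless particles have their own collision theory \cite{Bu77}, which says nothing about the motion of the charges. In non-relativistic models the asymptotic velocity of one infraparticle exists on the scattering states of \cite{Pi05,CFP10,BDG23}.

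In this paper we construct asymptotic velocities in relativistic theories with massless particles, at all energies and for any number of massive particles. Our detectors are calorimeters and charge counters. Let $T^{\mu\nu}$ be the stress-energy tensor, and write the electric current as an additional column, $T^{\mu4}:=j^\mu$. For $\chi$ supported in the open unit ball $\ball\subset\real^3$ and $\eta\in C_0^\infty((0,\infty))$ with $\int\eta=1$, we put
\begin{equation}\label{det}
C^\nu_t(\chi)=\int\frac{ds}{t}\,\eta(s/t)\int d^3x\,\chi(x/s)\,T^{0\nu}(s,x),\qquad \nu=0,\dots,4 .
\end{equation}
The use of $T^{\mu\nu}$ to identify the particle content of a theory goes back to Buchholz \cite{Bu94}. Our main result, Theorem~\ref{main}, states that
\begin{equation}\label{limit}
\lim_{t\to\infty}C_t^\nu(\chi)\Psi=\sum_{a=1}^{n}\chi(v_a)\,p_a^\nu\,\Psi
\end{equation}
for every vector $\Psi$ of bounded energy. The number $n$, the timelike four-momenta $p_a$ and the charges $p_a^4$ are commuting observables, and $v^i_a=p^i_a/p^0_a$. Their joint spectral projections give inclusive cross-sections. We also show that the detectors \eqref{AH} respond, inside the light cone, only at the velocities $v_a$.

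We assume two kinds of inequalities for $T^{\mu\nu}$, averaged over large regions. The first is the dominant energy condition, with an error as in quantum energy inequalities. The second replaces the mass gap. It says that the trace $T^\mu_{\ \mu}$ is relatively small where the energy-momentum is small or nearly lightlike, so that there are no arbitrarily light massive excitations. Neither condition concerns the behaviour of a state at large times or the decay of forces.

The proof starts from the energy-momentum density weighted with the gradient of $|x|^2/2t$. The time derivative of this observable is the pressure in the frames moving with velocity $x/t$. For radiation it is positive, as in the estimates of Morawetz \cite{Mo62}. Inside a massive particle it has no sign. In $N$-body theory such terms are removed by Graf's device of flattening $|x|^2$ along clusters \cite{Gr90}, where the flattened function can be written as a maximum \cite{De93,Ya93}. In field theory no particle positions are given, and we let the state choose where to flatten, by maximizing a quantity linear in the energy density. The maximizer does not bend near concentrations of energy, for the reason familiar from sup-convolutions \cite{LL86}. The radiation still feels the bends, possibly with the wrong sign. We therefore superpose flattenings at logarithmically many scales, with geometric weights as in the hole-filling technique \cite{Wi71}. Each point then sees at most one bend, which is outweighed by the smaller scales. Since energy densities commute only approximately, the maximization is realized by a joint measurement in the manner of von Neumann \cite{vN32}.

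Section~\ref{prelim} contains the assumptions and their first consequences. In Section~\ref{detectors} we state the propagation estimate and derive the convergence of the energy distribution. Section~\ref{cross} gives the main theorem and the cross-sections, and Section~\ref{outlook} describes what remains open. The longer proofs are in the Appendices.

\section{Preliminaries}\label{prelim}

Let $\hil$ be a separable Hilbert space with a continuous unitary representation of the translations of $\real^4$. The joint spectrum of the generators $P^\mu$ lies in the closed forward light cone. We write $H=P^0$ and $\hil_E=\mathbf 1_{[0,E]}(H)\hil$. We need neither a vacuum vector nor a representation of the Lorentz group, so charged sectors are admitted.

Fix a non-negative $\phi\in C_0^\infty(\real^4)$, supported in the unit ball, with $\int\phi=1$. Put $\phi_\ell=\ell^{-4}\phi(\cdot/\ell)$ for $\ell\geq1$. For a field $X$ and a bounded, compactly supported function $g$ on $\real^3$ we write
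\[
X_\ell=X*\phi_\ell,\qquad X_\ell(g)=\int d^3x\,g(x)X_\ell(0,x).
\]

\medskip\noindent\textbf{Assumption T.} There are hermitian, translation covariant fields $T^{\mu\nu}$, with $\mu=0,\dots,3$ and $\nu=0,\dots,4$, such that $\partial_\mu T^{\mu\nu}=0$, and $T^{\mu\nu}=T^{\nu\mu}$ for $\nu\leq3$. For some $n$, the norm $\|T^{\mu\nu}(f)(1+H)^{-n}\|$ is bounded by a Schwartz norm of $f$. If $g$ takes a constant value $c$ within distance $4\ell$ of $\supp g'$, then, on vectors of bounded energy,
\begin{equation}\label{gen}
[T^{0\nu}_\ell(g),T^{\alpha\beta}_\ell(g')]=c\,[P^\nu,T_\ell^{\alpha\beta}(g')],\qquad P^4:=0 .
\end{equation}

\medskip
Relation \eqref{gen} says that the fields are local and electrically neutral, and that $T^{0\nu}$ generates the translations. One may take $T^{\mu4}=0$.

The remaining assumptions are inequalities between quadratic forms on $\hil_E$, for every $E$. They involve fixed exponents $\delta,N>0$ and constants $C$ which may depend on $E$. They are required for all $\ell\geq1$, all cubes $\Lambda\subset\real^3$ of side $R\geq10\ell$, and all covectors $k,k'$ of the form $(1,\mathbf n)$ with $|\mathbf n|=1$. In contractions with $k,k'$ the indices run from $0$ to $3$. We set
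\[
\Theta=T^{00}-\sum_{i=1}^3T^{ii},\qquad g_\Lambda(x)=\big(1-\operatorname{dist}(x,\Lambda)/R\big)_+ .
\]

\medskip\noindent\textbf{Assumption D} (dominant energy).
\begin{align}
T_\ell^{\mu\nu}(0)k_\mu k'_\nu&\geq-C\ell^{-3-\delta},\label{D1}\\
T^{00}_\ell(\mathbf 1_\Lambda)&\leq C+C(R/\ell)^N\ell^{-\delta},\label{D2}\\
\pm T^{\mu4}_\ell(0)&\leq C\,T^{00}_\ell(0)+C\ell^{-3-\delta}.\label{D3}
\end{align}

\noindent\textbf{Assumption S} (small trace). For every $\eps>0$ there is $C(\eps)$ such that
\begin{equation}\label{S}
\Theta_\ell(\mathbf 1_\Lambda)\leq\eps X+C(\eps)X^2+C(\eps)(R/\ell)^N\ell^{-\delta},\qquad X=T_\ell^{0\mu}(g_\Lambda)k_\mu .
\end{equation}

Inequality \eqref{D1} is a quantum energy inequality, \eqref{D2} bounds the energy in a region, and \eqref{D3} says that charge costs energy. To interpret \eqref{S}, consider a classical particle of mass $M$ and energy $p^0\leq E$ in $\Lambda$. It contributes $M^2/p^0$ to the left-hand side and at least $M^2/2p^0$ to $X$. So it obeys \eqref{S} with $C(\eps)=4E/M^2$, whereas radiation does not contribute to the left-hand side.

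For orientation we indicate how the assumptions arise for free fields. This is not used below. For the Maxwell field $\Theta=0$, and $T^{\mu\nu}k_\mu k'_\nu$ is a sum of Wick squares. If $\phi$ is the square of a test function, the method of \cite{Fe00,Pf02} writes each smeared Wick square as an integral of positive operators minus a constant which scales as $\ell^{-4}$. This gives \eqref{D1} with $\delta=1$, and estimating the same operators by annihilation operators gives \eqref{D2}. For a massive free field the particle number is bounded on $\hil_E$, and the inequalities reduce to their classical versions by semiclassical one-particle estimates.

We now pass to velocity variables. Fix $0<\kappa\leq1/10$ with $\kappa(N+4)\leq\delta(1-\kappa)$. For $L\leq t<2L$, where $L$ is a power of $2$, put
\[
\ell=L^{1-\kappa},\qquad\hbar=L^{-\kappa/3}.
\]
The errors in the assumptions, integrated over regions of size $O(L)$, are then $O(L^{-\kappa})$. Fix $E$ and $\vartheta\in C_0^\infty(\real)$ with $0\leq\vartheta\leq1$ and $\vartheta=1$ on $[0,E+1]$. For bounded $g$ supported in $\{|v|\leq4\}$ define
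\begin{equation}
T_t^{\mu\nu}[g]=\vartheta(H)\int d^3x\,g(x/t)\,T_\ell^{\mu\nu}(t,x)\,\vartheta(H).
\end{equation}
All test functions are real. We call the operators $T^{0\nu}_t[g]$ \emph{densities}. The norm $\|g\|_\Lip$ includes $\|g\|_\infty$. The symbol $O(t^-)$ denotes a term bounded by $Ct^{-\delta'}$ for some $\delta'>0$.

\begin{lemma}\label{basic}
The following statements hold for large $t$.
\begin{enumerate}
\item[(a)] $\|T_t^{\mu\nu}[g]\|\leq C\|g\|_\infty$, and for unit vectors $\Psi$
\[
\|T_t^{\mu\nu}[g]\Psi\|^2\leq C\|g\|_\infty\big(\langle\Psi,T_t^{00}[|g|]\Psi\rangle+CL^{-\kappa}\|g\|_\infty\big).
\]
\item[(b)] Up to $O(L^{-\infty})\|g\|_\infty$, the operator $T^{\mu\nu}_t[g]$ transfers energy and momentum at most $\ell^{-1/2}$. Its commutators with $P^\mu$ and $\vartheta(H)$ are $O(\ell^{-1/2})\|g\|_\infty$.
\item[(c)] $\|[T_t^{0\nu}[g],T_t^{\alpha\beta}[g']]\|\leq C\hbar\|g\|_\Lip\|g'\|_\infty$.
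\item[(d)] For Lipschitz $g$ and $L<t<2L$,
\[
t\frac{d}{dt}T_t^{0\nu}[g]=T_t^{i\nu}[\partial_ig]-T_t^{0\nu}[v^i\partial_ig].
\]
Changing $\ell$ by a bounded factor changes $T^{0\nu}_t[g]$ by $O(\hbar)\|g\|_\Lip$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{appA}. By (b), the cut-offs $\vartheta(H)$ can be omitted on $\hil_E$, up to $O(t^{-\infty})$. By (d), the jumps of the densities at the times $t=L$ are $O(t^-)$.

\section{Particle detectors}\label{detectors}

For a smooth function $g$ and a symmetric matrix function $W$ we introduce
\begin{align*}
A_t(g)&=T_t^{00}[g],\qquad N_t(g)=T_t^{04}[g],\\
D_t(g)&=T^{00}_t[g-v\cdot\nabla g]+T_t^{0i}[\partial_ig],\\
\Pi_t(W)&=T_t^{ij}[W_{ij}]-2T_t^{0i}[W_{ij}v^j]+T_t^{00}[W_{ij}v^iv^j].
\end{align*}
Lemma~\ref{basic}(d) and the symmetry of the stress-energy tensor give
\begin{equation}\label{eom}
\frac{d}{dt}\big(tA_t(g)\big)=D_t(g),\qquad t\frac{d}{dt}D_t(g)=\Pi_t(\nabla^2g).
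\end{equation}
The next proposition, proven in Appendix~\ref{appB}, is the technical core of the paper.

\begin{proposition}\label{prop}
There are $c>0$, $\bar v<1$ and a bounded family of self-adjoint operators $\Phi_t$, all depending on $E$, with the following property.

Let $b,b_1\in C_0^\infty(\ball)$ be non-negative, with $b\geq1$ near $\supp b_1\cap\{|v|\leq\bar v\}$. Let $\gamma\in C_0^\infty((-\infty,c))$, and let $g\in C_0^\infty(\ball)$ satisfy $|\nabla g|\leq b_1$. Write $A=A_t(b)$, $D=D_t(b)$, and let $G_t$ be $0$, $D$ or
\begin{equation}\label{G}
\mathrm{Re}\Big(N_t(g)\big(\gamma(A)+\gamma'(A)(D-A)\big)+C_1(2AD-A^2)\Big),
\end{equation}
where $C_1$ is sufficiently large. Then there is $C>0$ such that, as forms on $\hil_E$ and uniformly in $t'\geq t$,
\begin{equation}\label{mono}
G_{t'}-G_t+C(\Phi_{t'}-\Phi_t)\geq\int_t^{t'}\frac{ds}{s}\,\gamma(A_s(b))A_s(b_1)\gamma(A_s(b))-O(t^-).
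\end{equation}
\end{proposition}

The integrand in \eqref{mono} is non-negative up to $O(s^-)$. Hence the compressions of $\Phi_t$ and $G_t+C\Phi_t$ to $\hil_E$ are bounded, and increasing up to errors which tend to zero. Such families converge strongly. By Lemma~\ref{basic}(b),
\begin{equation}\label{Gconv}
G_t\Psi\ \text{ converges as }t\to\infty\text{ for every }\Psi\in\hil_{E-1}.
\end{equation}

\begin{proposition}\label{energy}
For $b\in C_0^\infty(\ball)$, the operators $A_t(b)$ and $D_t(b)$ converge strongly on $\hil_{E-1}$ to a common limit $A^+(b)$. These limits commute with each other and with the translations. In their joint spectral representation $A^+(b)=\int b\,d\mm$, where the measure $\mm$ consists of finitely many atoms. The atoms lie in $\{|v|\leq\bar v\}$ and have weight at least $c$.
\end{proposition}

\begin{proof}
By \eqref{Gconv} and linearity, $D_t(b)$ converges. By \eqref{eom}, $A_t(b)$ is its Ces\`aro mean up to $O(t^-)$, so it has the same limit. The commutation properties follow from Lemma~\ref{basic}(b) and (c). By Assumption~D the map $b\mapsto A^+(b)$ is positive and bounded in the supremum norm. It is thus given by a positive measure $\mm$ of bounded total weight, which depends on the point of the joint spectrum.

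The integrand in \eqref{mono} converges strongly and the left-hand side is bounded. Therefore
\[
\gamma(A^+(b))^2A^+(b_1)=0
\]
for all admissible $b,b_1,\gamma$. We use this for countably many triples. With $b=0$ it shows that $\mm$ vanishes on $\{|v|>\bar v\}$. With $b$ concentrated near a point $v$, it shows that $\mm$ vanishes near $v$ unless $\mm(\{v\})\geq c$.
\end{proof}

As $E$ is arbitrary and $\vartheta$ drops out in the limit, $\mm$ is defined on all of $\hil$.

\section{Inclusive collision cross-sections}\label{cross}

Let $\mathcal X$ be the space of finite, possibly empty sets $\{(p_a,p_a^4)\}$. Here $p_a$ lies in the open forward light cone, $p_a^4\in\real$, and the velocities $v_a^i=p_a^i/p_a^0$ are distinct. The following theorem is our main result.

\begin{theorem}\label{main}
Under Assumptions T, D and S there is a projection-valued measure $F^+$ on $\mathcal X$, commuting with the translations, such that
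\begin{equation}
\lim_{t\to\infty}C_t^\nu(\chi)\Psi=\int_{\mathcal X}\sum_a\chi(v_a)\,p_a^\nu\ dF^+\,\Psi,\qquad\nu=0,\dots,4,
\end{equation}
for every $\chi\in C_0^\infty(\ball)$ and every $\Psi$ of bounded energy. On each $\hil_E$ the number of particles is bounded and their masses are bounded away from zero.
\end{theorem}

\begin{proof}
Let $v_a$ be the atoms of $\mm$, and put $p_a^0=\mm(\{v_a\})$ and $p_a^i=p_a^0v_a^i$. The last statement follows from Proposition~\ref{energy}.

Call a spectral subspace of $\mm$ a \emph{cell} if there are finitely many disjoint closed balls in $\ball$ such that, on this subspace, $\mm$ has one atom in each ball and no other atoms. The space $\hil$ is an orthogonal sum of cells whose balls are as small as we please. Let $\Psi$ be a vector of bounded energy in a cell, and let $S$ be the union of the balls. By Lemma~\ref{basic}(a) and Proposition~\ref{energy}, $T_t^{\mu\nu}[g]\Psi\to0$ if $g\in C_0^\infty(\ball)$ vanishes near $S$. Hence, for every $g\in C_0^\infty(\ball)$,
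\begin{equation}\label{supS}
\limsup_{t\to\infty}\|T_t^{\mu\nu}[g]\Psi\|\leq C\sup_S|g|\,\|\Psi\|.
\end{equation}

Suppose first that $\chi$ is constant near each ball. Then $\nabla(v^i\chi)$ equals $\chi$ times the $i$-th unit vector near $S$. Since $D_t(v^i\chi)-A_t(v^i\chi)\to0$, we obtain from \eqref{supS}
\[
T_t^{0i}[\chi]\Psi\to A^+(v^i\chi)\Psi=\sum_a\chi(v_a)p_a^i\Psi .
\]
For the charge we use \eqref{G} with $g=\chi$, with $b,b_1$ supported outside $S$, and with $\gamma=1$ near $0$. Then $A_t(b)\Psi$ and $D_t(b)\Psi$ tend to zero, so $G_t\Psi-N_t(\chi)\Psi\to0$. Thus $N_t(\chi)\Psi$ converges by \eqref{Gconv}. We define $p_a^4$ on the cell as this limit, for $\chi$ equal to $1$ near the $a$-th ball and to $0$ near the others. By \eqref{supS} the definitions on different cells agree. By Lemma~\ref{basic} the $p_a^4$ are bounded on $\hil_E$ and commute with each other, with $\mm$ and with the translations. Let $F^+$ be the joint spectral measure.

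For general $\chi$ put
\[
Y_t=T_t^{0\nu}[\chi]-\sum_a\chi(v_a)p_a^\nu .
\]
By Lemma~\ref{basic}(c), weak limit points of $T_t^{0\nu}[\chi]$ and of its square commute with $\mm$. So does, therefore, any weak limit point of $Y_t^*Y_t$. On a cell whose balls have radius at most $\eps$, such a limit point has norm at most $C\eps^2$. This follows from \eqref{supS}, on approximating $\chi$ by a function constant near each ball. Since $\eps$ is arbitrary, $Y_t\to0$ strongly.

It remains to remove the smoothing. We have $C_t^\nu(\chi)=T^{0\nu}(f_t)$ with $f_t(s,x)=t^{-1}\eta(s/t)\chi(x/s)$. Let $\mathsf S$ be the convolution operator for which $T(\mathsf Sf)=T_\ell(f)$, and write
\[
f_t=\mathsf Sf_t+\mathsf S\sum_{m=1}^{n-1}(1-\mathsf S)^mf_t+(1-\mathsf S)^nf_t .
\]
On $\hil_E$, the first term gives $\int t^{-1}\eta(s/t)\,T_s^{0\nu}[\chi]\,ds+O(t^-)$, by Lemma~\ref{basic}(d). The second is $O(\ell/t)$, by Lemma~\ref{basic}(a). The third is $O(t^C(\ell/t)^n)$, by the energy bound in Assumption~T, with $C$ independent of $n$. Choosing $n$ large completes the proof.
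\end{proof}

A `particle' in this theorem may be a bound state, or a group whose members share one asymptotic velocity. Its mass $\sqrt{p_a^2}$ is well defined whether or not the mass operator $\sqrt{P^2}$ has eigenvectors. For a single electron accompanied by radiation, $v_1$ is the relativistic counterpart of the asymptotic velocity sought in \cite{Dy12}.

Let $\mathcal O\subset\mathcal X$ be a Borel set which prescribes the momenta and charges of the outgoing massive particles. Let $\Delta>0$ be an energy resolution. The operator $H-\sum_ap_a^0$ is the energy not carried by these particles, and it commutes with $F^+$. Hence
\begin{equation}
Q^+=F^+(\mathcal O)\,\mathbf 1_{(-\infty,\Delta]}\Big(H-\sum_ap_a^0\Big)
\end{equation}
is an orthogonal projection. The same proof for $t\to-\infty$ gives $F^-$ and projections $Q^-$. If $Q^-\Psi\neq0$, the inclusive transition probability of \cite{BPS91,Dy12} is
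\begin{equation}
\mathrm{Pr}=\|Q^+Q^-\Psi\|^2/\|Q^-\Psi\|^2 .
\end{equation}
It is defined for every process and involves no infrared cut-off.

Finally we return to \eqref{AH}. Suppose that $\hil$ carries a net of local algebras on which $T^{00}$ generates the time translations. By this we mean that $[T_\ell^{00}(g),B]=[H,B]$, as forms on vectors of bounded energy, if $B$ is localized in a double cone with base at time zero and $g=1$ within distance $4\ell$ of the base.

\begin{proposition}\label{AHprop}
Let $B$ be almost local, with compact energy-momentum transfer contained in $\{q^0<0\}$, and let $\chi\in C_0^\infty(\ball)$. Let $\Psi$ be a vector of bounded energy on which no velocity $v_a$ lies in $\supp\chi$. Then $C_t(B,\chi)\Psi\to0$.
\end{proposition}

The proof is given in Appendix~\ref{appC}.

\section{Conclusion and outlook}\label{outlook}

We have shown that two kinds of local inequalities for the stress-energy tensor force every state of bounded energy to develop sharp asymptotic velocities, momenta and charges. This yields inclusive cross-sections in the presence of massless particles and infraparticles.

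The result is axiomatic. We expect Assumptions D and S to hold in quantum electrodynamics, but we have not verified them in an interacting model, and no such model has been constructed in four dimensions. Massless scalar fields would require a modification, since their canonical tensor has a trace and their traceless tensor violates the dominant energy condition. The Nelson model is not covered, because \eqref{eom} uses the symmetry of $T^{\mu\nu}$.

Two questions remain within our framework. We have not proved that \eqref{AH} converges for every $B$. Proposition~\ref{AHprop} fixes the velocities at which such a detector responds, but its efficiency may depend on internal degrees of freedom, such as spin, which we do not control. We have also not resolved the radiation into directions. In theories with photons this should be possible by combining $F^\pm$ with the asymptotic fields of \cite{Bu77}.

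\appendix

\section{Proof of Lemma~\ref{basic}}\label{appA}

(a) Adding instances of \eqref{D1} with the spatial parts of $k,k'$ reversed gives
\[
\pm T_\ell^{\mu\nu}(x)\leq T_\ell^{00}(x)+C\ell^{-3-\delta}\qquad(\nu\leq3)
\]
on bounded energies. Together with \eqref{D3}, this yields
\[
\pm T_t^{\mu\nu}[g]\leq X:=C\big(T_t^{00}[|g|]+CL^{-\kappa}\|g\|_\infty\big).
\]
By \eqref{D2}, $\|X\|\leq C\|g\|_\infty$. If $\pm Y\leq X$, then $Y=X^{1/2}KX^{1/2}$ with $\|K\|\leq1$. Hence $\|Y\Psi\|^2\leq\|X\|\langle\Psi,X\Psi\rangle$.

(b) Convolve $\phi_\ell$ with a smooth cut-off to four-momenta $|q|\leq\ell^{-1/2}$. The remainder is $O(\ell^{-\infty})$ in every Schwartz norm. By the energy bound it contributes $O(L^{-\infty})$. The commutator with $P^\mu$ is a derivative, which can be moved onto the cut-off kernel at the cost of a factor $\ell^{-1/2}$. The commutator with $\vartheta(H)$ follows by Fourier transformation.

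(c) Divide velocity space into cubes of side $\hbar$, with a uniformly distributed offset. Let $\bar g$ be the step function given by the values of $g$ at the centres. By (a), replacing $g$ by $\bar g$ costs $C\hbar\|g\|_\Lip\|g'\|_\infty$. Write $g'=g_1'+g_2'$, where $g_2'$ is the part within distance $5\ell/t$ of the faces.

By (b) and \eqref{gen}, the commutator of $T_t^{0\nu}[\bar g]$ with $T_t^{\alpha\beta}[g_1']$ is
\[
\vartheta(H)\big[P^\nu,T_t^{\alpha\beta}[\bar gg_1']\big]\vartheta(H)+O(\ell^{-1/2})\|g\|_\infty\|g'\|_\infty .
\]
By (b) again, this is $O(\ell^{-1/2})\|g\|_\infty\|g'\|_\infty$. A given point lies near the faces with probability $O(\ell/L\hbar)=O(\hbar^2)$. So, by (a), the mean of $\|T_t^{\alpha\beta}[g_2']\Psi\|$ over the offset is at most $C\hbar\|g'\|_\infty$ for every unit vector $\Psi$. Averaging a matrix element of the commutator over the offset gives (c).

(d) The formula is the conservation law. Together with (a), it shows that a spacetime shift of size $O(\ell)$ changes a density by $O(\ell/L)\|g\|_\Lip$. Now use $T_\ell*\phi_{\ell'}=T_{\ell'}*\phi_\ell$. \qed

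\section{Proof of Proposition~\ref{prop}}\label{appB}

It suffices to prove \eqref{mono} for $L\leq t\leq t'<2L$ and large $L$. The errors and the jumps at the endpoints are then summable over dyadic $L$. Two auxiliary lemmas are postponed to the end of this appendix. We write $\hat v=v/|v|$, and $B(v,h)$ for closed balls.

\medskip\noindent\textbf{Step 1: the observable $\Phi_t$.}
Choose $\bar E\geq1$ with $T_t^{00}[\mathbf 1_{\{|v|\leq3\}}]\leq\bar E-1$. Let $C(\eps)$ be the constant in \eqref{S} for the energy $\sup\supp\vartheta$. Choose $e\in(0,1/10)$ and then $c_*\in(0,1)$ so small that
\begin{equation}\label{const}
\begin{aligned}
4z\,C(10^{-3})&\leq10^{-3},&&\text{where } z=30\sqrt e\,\bar E,\\
2c_*C(\eps_1)&\leq\eps_1,&&\text{where }\eps_1=10^{-3}e^2/8 .
\end{aligned}
\end{equation}
Put $\bar v=1-e/2$, $c=c_*/3$ and $\Ext=\{1+e\leq|v|\leq2\}$. Fix smooth radial functions as follows, with primes denoting radial derivatives.
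\begin{itemize}
\item $f_0=|v|^2/2$ for $|v|\leq3/2$, and $f_0=0$ for $|v|\geq2$.
\item $g_1$ is constant for $|v|\leq1$, has $g_1'<0$ for $1<|v|<3$, and vanishes for $|v|\geq3$.
\item $0\leq\zeta\leq1$ equals $1$ for $||v|-1|\leq2e$ and $0$ for $||v|-1|\geq3e$. Moreover, $0\leq\zeta'\leq2/e$ for $|v|\leq1$.
\item $0\leq g_2\leq6e$ vanishes near $0$ and for $|v|\geq2$, and $g_2'=\zeta$ for $|v|\leq1+2e$.
\end{itemize}
Set
\[
Z_t=T_t^{00}[\zeta+e^{-1/2}g_2]-T_t^{0i}[\zeta\hat v_i].
\]
Choose $\Gamma$ with $\Gamma'\in C_0^\infty(\real)$ and $0\leq\Gamma'\leq1$, such that $\Gamma'=0$ on $(-\infty,z]$ and $\Gamma'=1$ on $[2z,\sup_t\|Z_t\|+1]$. We define
\begin{equation}
\Phi_t=D_t(f_0)-C_2\Gamma(Z_t)+C_3A_t(g_1).
\end{equation}
The constants $C_2,C_3$ are fixed in Step 5, independently of $b$.

\medskip\noindent\textbf{Step 2: flattening.}
Put $a=c_*^2/8\bar E$ and $N_*=\lceil\bar E/a\rceil+3$. Fix $\beta>0$ with
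\begin{equation}\label{beta}
\beta<a/2\bar E,\qquad(\bar E+5)\beta^2<a/2,\qquad8\bar E\beta<c_*/2,
\end{equation}
and put $\theta=\beta/100$. Let $f=|v|^2/2\pm\eps_bb$, where $\eps_b>0$ is so small that $\frac12\leq\nabla^2f\leq2$.

A \emph{cap} at scale $h$ is a function
\[
\psi_{u,s}(v)=sh^2-\big(f(v)-f(u)-\nabla f(u)\cdot(v-u)\big),
\]
where $u\in\beta h\mathbb Z^3$, $|u|\leq\bar v$ and $s\in\beta\mathbb Z\cap(0,2]$. The function $f+\psi_{u,s}$ is affine. A \emph{configuration} $Y$ is a list of at most $N_*$ caps with the same sign and scale. We define
\[
g_Y^0=\max\Big(0,\max_{\psi\in Y}\psi\Big),\qquad g_Y=g_Y^0*\varphi_{\theta h},\qquad\pr(Y)=\sum_{\psi_{u,s}\in Y}(a+\bar Es^2),
\]
where $\varphi_{\theta h}\geq0$ is an even mollifier of radius $\theta h$. As $g_Y^0$ is $Ch$-Lipschitz,
\begin{equation}\label{deriv}
|\nabla^mg_Y|\leq C_\theta h^{2-m},\qquad m=0,\dots,3 .
\end{equation}
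For a positive measure $\rho$, the \emph{value} of $Y$ is $h^{-2}\int g_Y\,d\rho-\pr(Y)$. We call $Y$ \emph{almost optimal} if its value is within $\beta^2$ of the maximum for that sign and scale.

We use the scales and weights
\[
h_0=L^{-\kappa'},\qquad h_j=(2/\theta)^jh_0,\qquad w_j=(1+\alpha)^jw_0,\qquad 0\leq j\leq J .
\]
Here $J$ is the largest integer with $h_J\leq h_0^{1/2}$, and $\sum_jw_j=1$. The small constants $\kappa'$ and $\alpha$ are fixed below. Note that $h_J$ and $w_0$ are $O(L^-)$, and that
\begin{equation}\label{weights}
w_j=w_0+\alpha\sum_{i<j}w_i .
\end{equation}
Finally, put $r=h_0^2$.

\medskip\noindent\textbf{Step 3: the joint measurement.}
Let $\tau=t/L$. Let $X_1,\dots,X_n$ be the following operators:
\begin{itemize}
\item $X_Y=\tau\big(A_t(g_Y)-h_j^2\pr(Y)\big)$, for all configurations of both signs and all scales $h_j$;
\item $X_\Lambda=T_t^{00}[g_\Lambda]-\hat v_\Lambda^iT_t^{0i}[g_\Lambda]$, for all cubes $\Lambda$ of a lattice of mesh $r$ which meet $\{|v|\leq1+e\}$, where $v_\Lambda\neq0$ is the centre of $\Lambda$;
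\item $Z_t$, $A_t(b)$, $D_t(b)$ and $N_t(g)$.
\end{itemize}
Up to scalars these are combinations of densities whose test functions have Lipschitz norm at most $C/r$. Their number satisfies $n\leq r^{-C}$. By \eqref{eom},
\[
B_Y:=\partial_\tau X_Y=D_t(g_Y)-h_j^2\pr(Y),\qquad\tau\partial_\tau B_Y=\Pi_t(\nabla^2g_Y),\qquad\|B_Y\|\leq Ch_j .
\]

By Lemma~\ref{basic}, Lemma~\ref{pointer} applies with $\eps=C\hbar r^{-2}$. It provides an isometry $V:\hil\to L^2(\real^n;\hil)$. We denote the components of $y\in\real^n$ by $y_Y,y_Z,y_A,y_D,y_N$ and so on. All errors which arise below from Lemma~\ref{pointer} add up to at most $r^{-C}\hbar^{1/4}$, with $C$ independent of $\kappa'$. We fix $\kappa'<\kappa/4$ so small that this is at most $r^{10}$.

The operator $G_t$ is obtained by symmetrizing a function $x(y_N,y_A,y_D)$. We cut off $x$ in each variable, outside a neighbourhood of an interval containing the corresponding spectra. For \eqref{G} one has, before the cut-off,
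\[
\partial_Ax=(y_N\gamma''(y_A)+2C_1)(y_D-y_A).
\]
Hence, if $C_1$ is large, in all three cases and on the uncut region,
\begin{equation}\label{xprop}
(y_D-y_A)\,\partial_Ax\geq0,\qquad\partial_Nx=0\ \text{ unless }y_A<c .
\end{equation}
Let $C_4$ be so large that $m_\pm=\frac12\big(1\pm\partial_Dx/(\eps_bC_4)\big)\geq0$. For each sign and scale introduce the probabilities
\[
p_Y(y)=e^{y_Y/r^2}\Big/\sum_{Y'}e^{y_{Y'}/r^2}.
\]
Our propagation observable is $V^*FV$, where
\[
F(y)=x(y)+C_4\Big(D_t(f_0)-C_2\Gamma(y_Z)+C_3A_t(g_1)+\sum_\pm m_\pm(y)\sum_jw_j\sum_Yp_Y(y)B_Y\Big).
\]
The last term is $O(h_J)$. So Lemma~\ref{pointer} gives
\begin{equation}\label{FG}
V^*FV=G_t+C_4\Phi_t+O(L^-).
\end{equation}

We differentiate by means of \eqref{pder}. The derivatives of $p_Y$ produce the operators
\[
\sum_{Y,Y'}B_{Y'}\,(\partial_{Y'}p_Y)\,B_Y .
\]
They are non-negative, because $\partial_{Y'}p_Y$ is $r^{-2}$ times a covariance matrix, and we drop them. The derivatives of $m_\pm$ contribute $O(h_J)$. The term $\partial_Dx\,\Pi_t(\nabla^2b)$ is accounted for by the definition of $m_\pm$. Thus $t\frac{d}{dt}V^*FV\geq V^*\mathcal GV-O(L^-)$, where
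\begin{align}
\mathcal G(y)&=\partial_Ax\,(D_t(b)-A_t(b))+\partial_Nx\;t\dot N_t(g)+C_4\,\mathbb E\,\mathcal M,\label{calG}\\
\mathcal M&=\Pi_t(W)-C_2\Gamma'(y_Z)\,t\dot Z_t+C_3\,t\dot A_t(g_1),\nonumber\\
W&=\nabla^2(f_0\pm\eps_bb)+\sum_jw_j\nabla^2g_{Y_j}.\nonumber
\end{align}
Here a dot denotes $d/dt$. The average $\mathbb E$ is over a sign, chosen with probabilities $m_\pm$, and over configurations $Y_0,\dots,Y_J$ of this sign, chosen independently with probabilities $p_Y$. The operator $\mathcal G(y)$ is bounded uniformly in $y$ and $L$.

\medskip\noindent\textbf{Step 4: the conditional tensor.}
Fix a unit vector $\Psi\in\hil_E$. Then $\|(V\Psi)(y)\|^2dy$ is a probability measure. Let $\Psi_y$ be the normalization of $(V\Psi)(y)$. By Lemma~\ref{pointer} and Chebyshev's inequality, outside a set of probability at most $r$,
\begin{equation}\label{good}
\|(X_k-y_k)\Psi_y\|\leq r^4\quad\text{for all }k,\qquad\|(1-\vartheta(H))\Psi_y\|\leq r^4 .
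\end{equation}
The exceptional set contributes $O(r)$. We fix $y$ satisfying \eqref{good} and write $\langle\,\cdot\,\rangle$ for expectations in $\Psi_y$.

Define measures on $\{|v|\leq3\}$ by $\int g\,d\mathsf T^{\mu\nu}=\langle T_t^{\mu\nu}[g]\rangle$. We add $CL^{-\kappa}d^3v$ to $\mathsf T^{00}$, so that \eqref{D1} and \eqref{D3} hold without errors. This changes the expressions below by $O(L^{-\kappa})$, and we absorb such terms in $O(L^-)$. Put
\[
\rho=\mathsf T^{00},\qquad\lambda=\rho-\hat v_i\mathsf T^{0i},\qquad\sigma=(1-|v|)^2\rho+2|v|\lambda,\qquad\mathsf t=\rho-\sum_i\mathsf T^{ii}.
\]
Then $\rho$ has total weight at most $\bar E$. Moreover $|\mathsf T^{\mu\nu}|\leq\rho$ for $\nu\leq3$, $|\mathsf T^{\mu4}|\leq C\rho$ and $0\leq\lambda\leq2\rho$. For a scalar function $w$,
\begin{equation}\label{trace}
\langle\Pi_t(w\mathbf 1)\rangle=\int w\,d\sigma-\int w\,d\mathsf t .
\end{equation}
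Apply \eqref{S} to $\vartheta(H)\Psi_y$ and the cube $t\Lambda$. By \eqref{good} and Lemma~\ref{basic}(b), the square of $X$ can be replaced with the square of its mean. For $\eps=10^{-3}$ and $\eps=\eps_1$ we obtain
\begin{equation}\label{Scl}
\mathsf t(\Lambda)\leq\eps\,\xi_\Lambda+C(\eps)\,\xi_\Lambda^2+Cr^4,\qquad\xi_\Lambda=\int g_\Lambda\,d(\rho-\hat v^i_\Lambda\mathsf T^{0i})\geq0 .
\end{equation}

If $Y$ is not almost optimal for $\rho$, then \eqref{good} gives $p_Y\leq\exp(-\beta^2h_0^2/2r^2)=O(L^{-\infty})$. We may therefore assume that all $Y_j$ are almost optimal.

Lemma~\ref{caps} classifies each point $v$, at each scale, as free, flat or an edge. Let
\[
\omega(v)=\sum_{j:\ v\text{ is free at scale }h_j}w_j .
\]
If $v$ is an edge at scale $h_j$, then $\rho(B(v,3\theta h_j))<c_*/2$. Since $5h_i\leq3\theta h_j$ for $i<j$, the point $v$ is free at all smaller scales. Consequently it is an edge at no more than one scale, and by \eqref{weights} the weight of that scale is at most $w_0+\alpha\omega(v)$. Edges lie in $\{|v|\leq\bar v+3h_J\}$, and $b$ has compact support in $\ball$. So for any $c_1>0$ we can choose $\alpha$ and $\eps_b$ such that
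\begin{equation}\label{iso}
|W-\omega\mathbf 1|\leq c_1(1-|v|)_+^2\,\omega+O(L^-)\qquad\text{for }|v|\leq3/2 .
\end{equation}
Lemma~\ref{caps} also gives
\begin{align}
\omega(v)&=0&&\text{if }\rho(B(v,\theta h_0))\geq c_*\text{ and }|v|\leq\bar v-h_J,\label{om0}\\
\omega(v)&=1&&\text{if }\rho(B(v,5h_J))<c_*/2\text{ or }|v|>\bar v+3h_J .\label{om1}
\end{align}

\medskip\noindent\textbf{Step 5: positivity.}
We claim that, for suitable $C_2$ and $C_3$,
\begin{equation}\label{claim}
\langle\mathcal M\rangle\geq\frac12\int_\ball\omega\,d\sigma-O(L^-).
\end{equation}
Lemma~\ref{basic}(d) gives
\[
\langle t\dot A_t(g_1)\rangle=\int|g_1'|\,d\big(\lambda+(|v|-1)\rho\big)\geq C^{-1}\rho(\Ext).
\]
Thus any term $C\rho(\Ext)$ can be absorbed by choosing $C_3$ last.

Let $\mathsf T_{kk}=\mathsf T^{\mu\nu}k_\mu k_\nu\geq0$ with $k=(1,-\hat v)$, and let $\mathsf T^\perp=\mathsf T^{ij}(\delta_{ij}-\hat v_i\hat v_j)$. By the same lemma,
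\[
\langle t\dot Z_t\rangle=\int\zeta'\,d\big((1-|v|)\lambda-\mathsf T_{kk}\big)-\int\frac{\zeta}{|v|}\,d\mathsf T^\perp+e^{-1/2}\int g_2'\,d\big((1-|v|)\rho-\lambda\big).
\]
For $|v|\leq1+2e$ we have $\zeta'\geq0$, $\zeta'(1-|v|)\leq6$ and $g_2'=\zeta$. Hence
\[
\langle t\dot Z_t\rangle\leq-e^{-1/2}\int\zeta\,d\lambda+16\bar E+C\rho(\Ext),\qquad0\leq\langle Z_t\rangle-\int\zeta\,d\lambda\leq6\sqrt e\,\bar E .
\]
If $y_Z\geq z$, it follows that $\langle t\dot Z_t\rangle\leq-\bar E+C\rho(\Ext)$. In all cases, therefore,
\[
-\Gamma'(y_Z)\langle t\dot Z_t\rangle\geq\bar E\,\Gamma'(y_Z)-C\rho(\Ext).
\]
If $y_Z\geq2z$, then $\Gamma'(y_Z)=1$. In this case \eqref{claim} holds for large $C_2$, because $W$ is bounded independently of $b$ and $L$.

Suppose now that $y_Z<2z$, so that $\int\zeta\,d\lambda\leq3z$. Let $3\Lambda$ be the concentric cube of side $3r$. We show that every cube with $\omega(v_\Lambda)>0$ satisfies
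\begin{equation}\label{cube}
\mathsf t(\Lambda)\leq2\cdot10^{-3}\sigma(3\Lambda)+Cr\rho(3\Lambda)+Cr^4 .
\end{equation}
If $|v_\Lambda|\geq1-e$, then $\zeta=1$ and $\lambda\leq\sigma$ on $3\Lambda$. Also $\xi_\Lambda\leq\lambda(3\Lambda)+Cr\rho(3\Lambda)\leq4z$. Now \eqref{cube} follows from \eqref{Scl} with $\eps=10^{-3}$ and from \eqref{const}. If $|v_\Lambda|<1-e$, then \eqref{om0} gives $\rho(3\Lambda)<c_*$, so $\xi_\Lambda\leq2\rho(3\Lambda)<2c_*$. We use \eqref{Scl} with $\eps=\eps_1$, then \eqref{const}, and finally $\sigma\geq e^2\rho/2$ on $3\Lambda$. This proves \eqref{cube}.

Put $\bar\omega=\frac13\operatorname{tr}W$. By \eqref{deriv} it has Lipschitz constant $C/h_0$, so it varies by $O(h_0)$ on $3\Lambda$. By \eqref{iso} it is at least $-O(L^-)$ on $\{|v|\leq3/2\}$, and it is $O(L^-)$ where $\omega=0$. Let $U$ be the union of our $O(r^{-3})$ cubes. Each point lies in at most $27$ of the cubes $3\Lambda$. Summing \eqref{cube}, we get
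\[
\int_U\bar\omega\,d\mathsf t\leq\frac1{10}\int_U\bar\omega\,d\sigma+C\rho(\Ext)+O(L^-).
\]
Since $(1-|v|)^2\rho\leq\sigma$, \eqref{iso} shows that replacing $W$ with $\bar\omega\mathbf 1$ on $U$ costs at most $Cc_1\int_\ball\omega\,d\sigma+O(L^-)$. The complement of $U$ contributes at most $C\rho(\Ext)$. With \eqref{trace} and a small $c_1$, we obtain \eqref{claim}.

\medskip\noindent\textbf{Step 6: conclusion.}
By \eqref{xprop} and \eqref{good}, the first term in \eqref{calG} has expectation at least $-O(L^-)$. If $y_A<c$, then $\int b\,d\rho<c_*/2$. By \eqref{om1} and the assumption on $b$, we then have $\omega=1$ on $\supp b_1$, and so
\[
\int_\ball\omega\,d\sigma\geq C^{-1}\int b_1\,d\rho .
\]
Moreover $|\langle t\dot N_t(g)\rangle|\leq C\int b_1\,d\rho$. Both $\partial_Nx$ and $\gamma(y_A)$ vanish for $y_A\geq c$. For large $C_4$, \eqref{claim} therefore gives
\[
\langle\mathcal G(y)\rangle\geq\gamma(y_A)^2\langle A_t(b_1)\rangle-O(L^-).
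\]
We integrate over $y$. By Lemma~\ref{pointer}, $V^*\gamma(y_A)^2A_t(b_1)V$ equals the integrand of \eqref{mono} up to $O(L^-)$. Integrating over $t$ and using \eqref{FG} completes the proof. \qed

\medskip
We now prove the two lemmas. In the first one a dot denotes the derivative in a parameter $\tau$.

\begin{lemma}\label{pointer}
Let $X_1,\dots,X_n$ and $O$ be bounded operators, continuously differentiable in $\tau$, with $X_k$ self-adjoint. Suppose that $\|[X_k,X_l]\|$ and $\|[X_k,\dot X_l]\|$ are at most $\eps\leq1$. There is an isometry $V:\hil\to L^2(\real^n;\hil)$, independent of $O$, such that
\begin{equation}\label{pint}
\|y_kV-VX_k\|\leq Cn\eps^{1/4},\qquad\|OV-VO\|\leq C\eps^{-1/4}\sum_k\|[X_k,O]\| .
\end{equation}
If $\varphi(y)$ is smooth and bounded, with bounded gradient, then
\begin{multline}\label{pder}
\Big\|\frac{d}{d\tau}V^*\varphi\,OV-V^*\Big(\varphi\,\dot O+\sum_k\partial_k\varphi\,\dot X_kO\Big)V\Big\|\\
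\leq C\|\varphi\|_\infty\Big(n^2\eps^{1/2}\|O\|+\eps^{-1/4}\sum_k\|[\dot X_k,O]\|\Big).
\end{multline}
If $\varphi$ is a function of one variable with $\varphi'\in C_0^\infty$, then $\varphi(y_k)V-V\varphi(X_k)$ is $O(n\eps^{1/4})$.
\end{lemma}

\begin{proof}
Let $\Omega_\eps\in L^2(\real^n)$ be the normalized Gaussian of width $\eps^{1/4}$. Put $p=-i\nabla_y$ and
\[
V\Psi=e^{-ip\cdot X}(\Omega_\eps\otimes\Psi).
\]
For each value of $p$, Duhamel's formula gives $\|[e^{-ip\cdot X},O]\|\leq\sum_k|p_k|\,\|[X_k,O]\|$. In the state $\Omega_\eps$, each factor $p_k$ costs $C\eps^{-1/4}$ and $y_k$ costs $C\eps^{1/4}$. This proves the second bound in \eqref{pint}. The first follows from
\[
y_ke^{-ip\cdot X}=e^{-ip\cdot X}\Big(y_k+\int_0^1e^{isp\cdot X}X_ke^{-isp\cdot X}ds\Big).
\]
In the same way, $\dot V=-i(p\cdot\dot X)V+O(n^2\eps^{1/2})$. Now \eqref{pder} follows from
\[
i[p_k\dot X_k,\varphi\,O]=\partial_k\varphi\,\dot X_kO+i\varphi\,p_k[\dot X_k,O].
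\]
Finally, \eqref{pint} implies $\|e^{isy_k}V-Ve^{isX_k}\|\leq C|s|n\eps^{1/4}$. The last statement follows by Fourier transformation.
\end{proof}

\begin{lemma}\label{caps}
Let $\rho$ be a positive measure of total weight at most $\bar E$, and let $Y$ be almost optimal at scale $h$. The points $v$ can be divided into three classes:
\begin{itemize}
\item \emph{free} points, at which $\nabla^2g_Y=0$;
\item \emph{flat} points, at which $|\nabla^2(f+g_Y)|\leq Ch$;
\item \emph{edges}, at which $\rho(B(v,3\theta h))<c_*/2$.
\end{itemize}
A point is free if $\rho(B(v,5h))<c_*/2$ or $|v|>\bar v+3h$. It is flat if $\rho(B(v,\theta h))\geq c_*$ and $|v|\leq\bar v-h$.
\end{lemma}

\begin{proof}
Put $\tilde\rho=\rho*\varphi_{\theta h}$, so that $\int g_Y\,d\rho=\int g_Y^0\,d\tilde\rho$. We compare $Y$ with three kinds of competitors.

\emph{Removing a cap.} A cap $\psi_{u,s}\in Y$ is at most $sh^2$ and is negative outside $B(u,2\sqrt s\,h)$. Since $\beta^2\leq a/2$, almost optimality gives
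\[
s\,\tilde\rho\big(B(u,2\sqrt s\,h)\big)\geq a/2+\bar Es^2 .
\]
It follows that
\begin{equation}\label{remove}
a/2\bar E\leq s<1,\qquad\tilde\rho(B(u,2h))\geq\sqrt{2a\bar E}=c_*/2 .
\end{equation}
In particular $g_Y^0\leq h^2$. Comparison with the empty configuration gives $a|Y|\leq\bar E+\beta^2$, so $|Y|<N_*$.

\emph{Raising and lowering a cap.} Let $\psi=\psi_{u,s}\in Y$ and $g'=g^0_{Y\setminus\{\psi\}}$. By \eqref{beta} and \eqref{remove}, we may replace $s$ with $s\pm\beta$. We have
\[
\max(g',\psi+\beta h^2)+\max(g',\psi-\beta h^2)-2\max(g',\psi)=\big(\beta h^2-|\psi-g'|\big)_+ .
\]
The corresponding second difference of $\pr$ is $2\bar E\beta^2$. That of the value is at most $2\beta^2$. Hence
\[
\tilde\rho\big(\{|\psi-g'|\leq\beta h^2/2\}\big)\leq8\bar E\beta .
\]
Call $v_*$ a \emph{kink} if the maximum defining $g_Y^0(v_*)$ is attained by two of its entries, the constant $0$ included. At a kink, $\psi(v_*)=g'(v_*)\geq0$ for some $\psi\in Y$. The function $g'$ has Lipschitz constant $4h$, and $|\nabla\psi|\leq6h$ on $B(v_*,h)$. As $5\theta=\beta/20$, we conclude that
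\begin{equation}\label{kink}
\tilde\rho(B(v_*,5\theta h))\leq8\bar E\beta<c_*/2 .
\end{equation}

We call $v$ an edge if $B(v,\theta h)$ contains a kink. Then \eqref{kink} gives the stated bound. Otherwise a single entry attains the maximum throughout this ball. If that entry is $0$, we call $v$ free. If it is a cap, we call $v$ flat. In the latter case $\nabla^2g_Y(v)=-(\nabla^2f*\varphi_{\theta h})(v)$, which gives the stated bound.

If $v$ is not free, some cap $\psi_{u,s}\in Y$ is non-negative at a point of $B(v,\theta h)$. Then $|v-u|\leq(2+\theta)h$. So $|v|\leq\bar v+3h$, and $\rho(B(v,5h))\geq c_*/2$ by \eqref{remove}.

\emph{Adding a cap.} Suppose that $\rho(B(v,\theta h))\geq c_*$ and $|v|\leq\bar v-h$. Then $\tilde\rho(B(v,2\theta h))\geq c_*$. By \eqref{kink}, the ball $B(v,2\theta h)$ contains no kink. If $v$ were not flat, $g_Y^0$ would vanish on this ball. We could then add a cap with $|u-v|\leq\beta h$ and $|s-c_*/2\bar E|\leq\beta$. This would increase the value by at least
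\[
c_*(s-4\beta^2)-a-\bar Es^2\geq a-(\bar E+4)\beta^2>\beta^2 ,
\]
contradicting almost optimality.
\end{proof}

\section{Proof of Proposition~\ref{AHprop}}\label{appC}

By \cite{Bu90}, the operators $C_t(B,\chi)$ are uniformly bounded on each $\hil_E$. By density we may assume that $\Psi\in\hil_{E-1}$ and $A^+(b)\Psi=0$, for some non-negative $b\in C_0^\infty(\ball)$ which equals $1$ near $\supp\chi$. Let the energy transfer of $B$ be at most $-4d<0$. Choose $\gamma\in C_0^\infty((-d,d))$ with $\gamma(0)=1$, and write $A=A_t(b)$. Then $\gamma(A)\Psi\to\Psi$. It therefore suffices to show that
\begin{equation}\label{Bg}
B(t,x)\gamma(A)\Psi=O(t^{-\infty})\qquad\text{uniformly in }x\in t\supp\chi .
\end{equation}

For $|s|\leq2t^{1/4}$, the vector $e^{isA}\Psi$ is within $O(t^{-\infty})$ of $\hil_E$. To see this, replace $A$ with the operator of energy transfer at most $\ell^{-1/2}$ from Lemma~\ref{basic}(b), and truncate the exponential series at order $t^{1/3}$. On $\hil_E$, almost locality and the assumption on $T^{00}$ give
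\[
[A,B(t+s,x)]=[H,B(t+s,x)]+O(t^{-\infty}),\qquad|s|\leq t^{1/4}.
\]
Integrating in $s$, and writing $\gamma(A)$ as a Fourier integral, we obtain
\[
e^{isA}B(t,x)e^{-isA}\gamma(A)\Psi=B(t+s,x)\gamma(A)\Psi+O(t^{-\infty}),\qquad|s|\leq t^{1/4}.
\]

Choose a Schwartz function $u$ with $B=\int u(s)B(s,0)\,ds$, such that $\int u(s)e^{isq}ds=0$ for $q\geq-3d$. Up to $O(t^{-\infty})$, the left-hand side of \eqref{Bg} equals
\[
\int ds\,u(s)\,e^{isA}B(t,x)e^{-isA}\gamma(A)\Psi .
\]
This vector lies in the spectral subspace $\{A\leq-2d\}$. By Assumption~D we have $A\geq-O(t^-)$, so that subspace is trivial for large $t$. \qed

\end{document}
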